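\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\newtheorem*{assC}{Assumption (C)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\pT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\la}{\langle}
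\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\relind}{rel-ind}
\DeclareMathOperator{\spec}{spec}

\title{The generalised Callias Theorem\\ via the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Dungen's generalised Callias Theorem concerns Dirac--Schr\"odinger
operators whose potential is a family of unbounded operators on a Hilbert
$C^*$-module, and expresses their index as a pairing on a compact hypersurface.
We give a short proof under the original hypotheses. One homotopy, in which the
differential operator is scaled to zero, turns the Dirac--Schr\"odinger operator
into a Toeplitz operator whose symbol is a Cayley transform of the potential. On
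the hypersurface, the logarithm of this symbol is the positive spectral
projection of the potential. This reduces the theorem to a computation with the
ordinary differential operator $\partial_r+\lambda\tanh r$.
\end{abstract}

\section{Introduction}

Let $\D$ be a self-adjoint elliptic first-order differential operator on a
Riemannian manifold $M$, and let $\pS$ be a self-adjoint potential which is
invertible outside a compact set $K$ with smooth boundary $N$. For potentials on
a bundle of finite rank, the Callias Theorem
\cite{Cal78,Ang93,Bun95,Kuc01} identifies the index of $\D-i\lambda\pS$, for
large $\lambda$, with the index of the boundary operator $\D_N$ twisted by the
positive eigenbundle of $\pS|_N$. Van den Dungen \cite{vdD25} extended this to
families $\{\pS(x)\}_{x\in M}$ of unbounded operators on a Hilbert module over a
$C^*$-algebra $A$, which on $K$ are relatively compact perturbations of a fixed
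invertible operator $\pT$. His formula is
\begin{equation}\label{eq:main}
\Index(\D-i\lambda\pS)
=\relind\big(P_+(\pS_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N]\ \in K_0(A).
\end{equation}

The proof in \cite{vdD25} establishes a relative index theorem and uses it three
times to cut and paste the manifold. It also relies on the description of the
index as an unbounded Kasparov product \cite{KL13,vdD19}, on spectral flow over
$C^*$-algebras and its expression as a Kasparov product, and on a formula for an
external product. The existence of the relative index is derived from
interpolation and from continuity of the bounded transform. The sequel
\cite{vdD24}, which adds the graded cases, again starts from the relative index
theorem and the Kasparov product.

Our aim is to prove \eqref{eq:main} without these tools. Let
$F=\frac2\pi\arctan\D$, and let $\varphi$ be a cut-off function, supported inside
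$K$, which is nonzero wherever $\pS$ fails to be invertible. We consider the
operators
\[
L_t=t\D+\varphi F\varphi-i\pS,\qquad t\geq0 .
\]
For $t>0$ the middle term is relatively compact, so $L_t$ is essentially the
Dirac--Schr\"odinger operator with $\lambda=1/t$. For $t=0$, a one-line
calculation identifies it with the Toeplitz operator with symbol
\[
u=(\pS+i\varphi^2)(\pS-i\varphi^2)^{-1}.
\]
Because $\D F\geq0$, the family is Fredholm on an interval $[0,t_0]$. Thus a
single estimate gives both the Fredholm property and a formula for the index
which only involves the set $K$. Next, $u=e^{-2\pi ih}$ for an explicit function
$h$ which equals $P_+(\pS)$ on $N$ and differs from $P_+(\pT)$ by compact
operators on $K$. Such functions form a convex set. Hence the index depends only
on the two projections, and it suffices to evaluate it on the generators of a
$K_0$-group.

Several ingredients have a history. A Toeplitz formula for the index, with the
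exponential of the potential as symbol, was proved by Schulz-Baldes and Stoiber
\cite{SS23} for semifinite spectral triples, by means of spectral flow. They also
discuss its link with the classical Callias Theorem through the exponential map
in $K$-theory, and the role of that map is emphasised in \cite{vdD25} as well. For
Cayley transforms as $K$-theory representatives, see \cite{BKR20}. Our use of
$\D F\geq0$ is in the spirit of the positivity condition of Connes and Skandalis
\cite{CS84}. The computation on the cylinder is the classical one
\cite{Ang93}, an instance of the product construction of \cite{AS68}. What we
contribute is the homotopy $L_t$, the direct passage from $u$ to the relative
index, and a short proof that this relative index exists.

Section~\ref{sec:background} lists the results that we quote. Apart from textbook
material on elliptic operators, Hilbert modules and $K_0$, there is only one: the
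theorem of Kaad and Lesch \cite{KL12} which makes $\D-i\lambda\pS$ a regular
operator. Section~\ref{sec:Callias} contains the assumptions and the precise
statement. The Toeplitz formula is derived in Section~\ref{sec:DS}, and the proof
is completed in Section~\ref{sec:proof}. The Appendix supplies the one fact that
we need about relatively compact perturbations.

\subsection{Notation}

We fix a $\sigma$-unital $C^*$-algebra $A$ and a countably generated Hilbert
$A$-module $E$. Our reference for Hilbert modules and regular operators is
\cite{Lan95}. The symbols $\mL_A$ and $\mK_A$ stand for adjointable and compact
operators, and $X\equiv Y$ means that $X-Y$ is compact. We abbreviate
$\lla\psi\rra=\la\psi|\psi\ra$ and $\Re a=\frac12(a+a^*)$, and we often use the
inequalities
\[
\pm2\Re\la\psi|\eta\ra\leq\lla\psi\rra+\lla\eta\rra ,\qquad
\lla X\psi\rra\leq\|X\|^2\lla\psi\rra
\]
in $A$. The positive spectral projection of an invertible regular self-adjoint
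operator $T$ is written $P_+(T)$.

\section{Background}\label{sec:background}

\subsection{The index and the relative index}

Let $L$ be a regular operator on a Hilbert $A$-module $H$. The operator
$w=(1+L^*L)^{-1/2}$ is a unitary from $H$ onto $\Dom L$, equipped with the graph
inner product. We call $L$ \emph{Fredholm} if the bounded transform $Lw$, or
equivalently $L\in\mL_A(\Dom L,H)$, is invertible modulo compact operators. It
then has an index in $K_0(A)$. The index is stable under compact perturbations
and norm-continuous deformations, and is natural in $A$. In particular, all
fibres of a regular Fredholm operator over $C([0,1],A)$ have the same index. If
$Z$ is regular and $\Dom L\subset\Dom Z$, then $Zw$ is bounded by the closed
graph theorem. It has a densely defined adjoint, so it is adjointable.

Two projections $P\equiv Q$ on a Hilbert module have the \emph{relative index}
\[
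\relind(P,Q)=\Index(Q\colon\Ran P\to\Ran Q).
\]
It is additive under direct sums and invariant under norm-continuous homotopies
of pairs. Moreover, $\relind(Q,Q)=0$, and $\relind(p,0)=[p]$ if $p$ is a
projection in a matrix algebra over the coefficients.

Let $\D_N$ be an odd self-adjoint elliptic first-order operator on a graded
bundle $\bF_N$ over a closed manifold $N$. The pairing
$x\mapsto x\otimes_{C(N)}[\D_N]$ is a homomorphism $K_0(C(N,A))\to K_0(A)$,
natural in $A$. For unital $A$, its domain is generated by the classes of smooth
projections $p\colon N\to M_n(A)$, on which it is given by the usual formula
\begin{equation}\label{eq:pairing}
[p]\otimes_{C(N)}[\D_N]=\Index(\D_p^+\colon Y^+\to Y^-),\qquad
\D_p=p\D_Np,\quad Y=p\big(A^n\otimes L^2(N,\bF_N)\big).
\end{equation}

\subsection{Sums of self-adjoint operators}

Let $\D$ and $\pS$ be regular self-adjoint operators on $H$. We put
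$\W=\Dom\D\cap\Dom\pS$, and $R_\mu=(\pS+i\mu)^{-1}$ for real $\mu\neq0$.

\begin{defn}[{\cite[Assumption 7.1]{KL12}}]
The pair $(\D,\pS)$ is \emph{admissible} if $\D$ has a core $\E$ such that, for
every real $\mu\neq0$, we have $R_\mu\E\subset\Dom\D$ and
$\D R_\mu\E\subset\Dom\pS$, and $[\D,\pS]R_\mu$ extends from $\E$ to a bounded
operator $X_\mu$.
\end{defn}

Admissibility is preserved when $\D$ or $\pS$ is multiplied by a nonzero real
number.

\begin{thm}[{\cite[Theorem 7.10]{KL12}}]\label{thm:KL}
If $(\D,\pS)$ is admissible, then $\D-i\pS$ and $\D+i\pS$, with domain $\W$, are
regular and adjoint to each other.
\end{thm}

The conclusion persists if we add $V\in\mL_A(H)$ to the first operator and $V^*$
to the second. We also need the following standard estimate (cf.\
\cite[\S7]{KL12}).

\begin{lem}\label{lem:comm}
If $(\D,\pS)$ is admissible, there is a constant $C$ such that
\[
2\Re\la\D\psi|-i\pS\psi\ra\geq-C\lla(\pS+i)\psi\rra\qquad(\psi\in\W).
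\]
\end{lem}
\begin{proof}
The identity $\D R_\mu=R_\mu(\D-X_\mu)$ holds on $\E$, and hence on $\Dom\D$.
Thus $[\D,\pS]R_\mu=X_\mu$ on $\Dom\D$. Since $(\pS+i)R_\mu$ preserves $\Dom\D$,
it follows that $X_\mu=X_1(\pS+i)R_\mu$. For $\psi_\mu=i\mu R_\mu\psi$ we
therefore have
\[
2\Re\la\D\psi_\mu|-i\pS\psi_\mu\ra=\la[\D,\pS]\psi_\mu|i\psi_\mu\ra
=\la X_1(\pS+i)\psi_\mu|i\psi_\mu\ra ,
\]
which gives the estimate for $\psi_\mu$ with $C=\frac12(\|X_1\|^2+1)$. As
$\mu\to\infty$, we have $\psi_\mu\to\psi$, $\pS\psi_\mu\to\pS\psi$, and
$\D\psi_\mu=i\mu R_\mu\big(\D\psi-X_1R_\mu(\pS+i)\psi\big)\to\D\psi$.
\end{proof}

\subsection{Toeplitz operators}\label{sec:Toeplitz}

Let $\D$ be an essentially self-adjoint elliptic first-order differential
operator on a hermitian bundle $\bF$ over a Riemannian manifold $M$. We also write
$\D$ for the regular self-adjoint operator $1\otimes\D$ on
$H=E\otimes L^2(M,\bF)$, and we put
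\[
\A=C_0(M,\mK_A(E)),\qquad F=\tfrac2\pi\arctan\D,\qquad\Pi=\tfrac12(1+F).
\]
By ellipticity, $f\,g(\D)$ is compact on $L^2(M,\bF)$ for $f\in C_0(M)$ and
$g\in C_0(\R)$ \cite[Proposition 10.5.2]{HR00}. Hence $a\,g(\D)$ is compact on
$H$ for $a\in\A$. A unitary $u\in1+\A$ defines the \emph{Toeplitz operator}
\[
\Theta(u)=1+(u-1)\Pi .
\]
Its basic properties are well known (cf.\ \cite[Chapter 10]{HR00}), and we recall
the argument.

\begin{lem}\label{lem:Toeplitz}
We have $[\Pi,a]\equiv0$ for $a\in\A$, and $\Theta(u)$ is unitary modulo compact
operators. If $u-1$ is supported in an open set $O$, then $\Index\Theta(u)$
depends only on the restrictions of $u$, $\bF$, $\D$ and the volume density to
$O$.
\end{lem}
\begin{proof}
Let $(M',\bF',\D')$ be a second set of data agreeing with the first over $O$.
View $f\in C_c^\infty(O)$ as an operator $L^2(M',\bF')\to L^2(M,\bF)$. Then
$\sigma=\D f-f\D'$ is a compactly supported bundle map. From
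$\arctan s=\int_1^\infty s(s^2+\mu^2)^{-1}d\mu$ we get
\[
Ff-fF'=-\frac1\pi\int_{|\mu|\geq1}(\D+i\mu)^{-1}\sigma(\D'+i\mu)^{-1}\,d\mu ,
\]
a norm-convergent integral of compact operators. Tensoring with $\mK_A(E)$ gives
$\Pi a\equiv a\Pi'$ for $a\in C_0(O,\mK_A(E))$. The case $M'=O=M$ is the first
claim. Since also $a(\Pi^2-\Pi)\equiv0$, we obtain
$\Theta(u)\Theta(v)\equiv\Theta(uv)$ and $\Theta(u)^*\equiv\Theta(u^*)$. Finally,
modulo compact operators, $(u-1)\Pi$ and $(u-1)\Pi'$ agree on the common summand
$E\otimes L^2(O,\bF)$ and vanish on its orthogonal complements.
\end{proof}

\section{The generalised Callias Theorem}\label{sec:Callias}

Let $M$, $\D$ and $H$ be as in \S\ref{sec:Toeplitz}. The hypotheses below are
taken from \cite[\S3]{vdD25}.

\begin{assA}
The operators $\pS(x)$, $x\in M$, are regular and self-adjoint on $E$, and share
one domain $W$. With the graph inner product of one of them on $W$, the inclusion
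$W\to E$ is compact, and $\pS\colon M\to\mL_A(W,E)$ is norm-continuous. Outside a
compact set $K$, the inverses $\pS(x)^{-1}$ exist and are uniformly bounded.
\end{assA}

The resolvents $(\pS(x)\pm i)^{-1}$ are then norm-continuous with values in
$\mL_A(E,W)$, and hence in $\mK_A(E)$. So the family defines regular self-adjoint
operators on $C_0(M,E)$ and on $H=C_0(M,E)\otimes_{C_0(M)}L^2(M,\bF)$, which we
denote by $\pS$.

\begin{assB}
The pair $(\D,\pS)$ on $H$ is admissible.
\end{assB}

By Theorem~\ref{thm:KL}, the operator $\D-i\lambda\pS$ with domain $\W$ is
regular for all $\lambda>0$.

\begin{assC}
The set $K$ has smooth boundary $N$, and the following hold.
\begin{description}
\item[(C1)] The hypersurface $N$ has a collar
$(-2\varepsilon,2\varepsilon)\times N$, which meets $K$ in
$(-2\varepsilon,0]\times N$. On the collar, $\bF$ is the pullback of
$\bF_N=\bF|_N$, and $\D=-i\Gamma_N\partial_r+\D_N$. Here $\Gamma_N$ is a
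self-adjoint unitary grading of $\bF_N$, and $\D_N$ is an odd, essentially
self-adjoint, elliptic first-order differential operator on $N$.
\item[(C2)] The operator $\pT$ on $E$ is regular, self-adjoint and invertible,
with domain $W$, and $(\pS(x)-\pT)(\pT\pm i)^{-1}$ is compact for every $x\in K$.
\end{description}
\end{assC}

The uniform lower bound on $\pS(x)$ extends by continuity to the closure of
$M\setminus K$. Thus the restriction $\pS_N$ is invertible on $C(N,E)$, and
\[
\Sigma=\{x\in M:\pS(x)\text{ is not invertible}\}
\]
is a compact subset of the interior of $K$. We regard $\pT$ as a constant family
whenever convenient.

\begin{thm}[Generalised Callias Theorem, {\cite[Theorem 3.8]{vdD25}}]
\label{thm:main}
Under assumptions \textup{(A)}, \textup{(B)} and \textup{(C)}, the operator
$\D-i\lambda\pS$ is Fredholm for all large $\lambda$, and $P_+(\pS_N)-P_+(\pT)$
is compact on $C(N,E)$. If $\lambda_0>0$ is any number such that
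$\D-i\lambda\pS$ is Fredholm for all $\lambda\geq\lambda_0$, then for all such
$\lambda$ we have
\[
\Index(\D-i\lambda\pS)
=\relind\big(P_+(\pS_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N]\ \in K_0(A).
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item In \cite{vdD25} it is also assumed that $M$ is connected and that $\pS$ is
weakly differentiable. We need neither.
\item There, the operators $\D\mp i\lambda\pS$ are defined as closures from a
subspace of $\W$, and these closures are required to be adjoint to each other.
Taking adjoints and using Theorem~\ref{thm:KL}, we see that they have domain
$\W$. So they are the operators considered here.
\item By (C1), $\D$ is symmetric on the collar both for the product density and
for the Riemannian one. The ratio of these densities thus commutes with $\D$, and
is locally constant by ellipticity. We may therefore use the product density on
the collar.
\end{enumerate}
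\end{remark}

\section{The index of Dirac--Schr\"odinger operators}\label{sec:DS}

In this section only (A) and (B) are assumed. Choose a real-valued
$\varphi\in C_c^\infty(M)$ without zeros on $\Sigma$. Each operator
\[
Z(x)=\varphi(x)^2+i\pS(x)\colon W\to E
\]
is invertible. The inverse is norm-continuous in $x$ with values in $\mK_A(E)$,
and it is uniformly bounded by (A). Hence $Z=\varphi^2+i\pS$ is invertible on
$H$, and $\varphi Z^{-1}\in\A$. We define the unitary
\begin{equation}\label{eq:u}
u=(\pS+i\varphi^2)(\pS-i\varphi^2)^{-1}=1-2\varphi^2Z^{-1}\ \in1+\A .
\end{equation}
The bounded perturbation $V$ in the next theorem will be used on the cylinder.

\begin{thm}\label{thm:Toeplitz}
Let $V\in\mL_A(H)$. For all sufficiently large $\lambda$, the operator
$\D+V-i\lambda\pS$ is Fredholm, and its index equals $\Index\Theta(u)$.
\end{thm}
\begin{proof}
Consider the regular operators
\[
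L_0=\varphi F\varphi-i\pS\ \text{ on }\Dom\pS,\qquad
L_t=t(\D+V)+L_0\ \text{ on }\W\quad(t>0).
\]

\emph{Step 1: the operator $L_0$.}
We have $L_0=2\varphi\Pi\varphi-Z$, so Lemma~\ref{lem:Toeplitz} gives
\[
L_0Z^{-1}\equiv2\varphi^2Z^{-1}\Pi-1=-\Theta(u).
\]
Hence $\Index L_0=\Index\Theta(u)$. Moreover, $L_0Z^{-1}$ is unitary modulo
compact operators, so there is a self-adjoint $\kappa\in\mK_A(H)$ with
\begin{equation}\label{eq:L0}
\lla L_0\psi\rra=\lla Z\psi\rra-\la Z\psi|\kappa Z\psi\ra
\qquad(\psi\in\Dom\pS).
\end{equation}

\emph{Step 2: the estimate.}
For $\psi\in\W$ we expand
\begin{align*}
\la(\D+V)\psi|L_0\psi\ra
&=\la\D\varphi\psi|F\varphi\psi\ra-\la[\D,\varphi]\psi|F\varphi\psi\ra\\
&\qquad+\la\D\psi|-i\pS\psi\ra+\la V\psi|L_0\psi\ra .
\end{align*}
The first term is positive, since $s\arctan s\geq0$. The real parts of the other
three are bounded below by a multiple of $-\lla Z\psi\rra$. This follows from
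Lemma~\ref{lem:comm} and the boundedness of $[\D,\varphi]$, $Z^{-1}$ and
$\pS Z^{-1}$. Thus, for some $C>0$,
\[
\lla L_t\psi\rra\geq\lla L_0\psi\rra+2t\Re\la(\D+V)\psi|L_0\psi\ra
\geq\lla L_0\psi\rra-Ct\lla Z\psi\rra .
\]
Put $t_0=1/(2C)$ and $c=\frac12\|Z^{-1}\|^{-2}$. Using \eqref{eq:L0}, we find
\begin{equation}\label{eq:estimate}
\lla L_t\psi\rra\geq c\lla\psi\rra-\la Z\psi|\kappa Z\psi\ra
\qquad(0\leq t\leq t_0).
\end{equation}
The adjoint $L_t^*$ has the same form as $L_t$, with $(-\pS,V^*)$ in place of
$(\pS,V)$. After decreasing $t_0$, it satisfies an estimate of the same kind.

\emph{Step 3: the homotopy.}
On $C([0,t_0],H)$, the closure of $t\D$ on the algebraic tensor product
$C([0,t_0])\odot\E$ is regular and self-adjoint. Indeed, $(t\D\pm i)\E$ is dense
in $H$ for each $t$, and a partition of unity gives dense range. The pair
$(t\D,\pS)$ is admissible, with $tX_\mu$ in place of $X_\mu$. By
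Theorem~\ref{thm:KL}, the operator
\[
L=t\D-i\pS+(tV+\varphi F\varphi)
\]
is regular on $C([0,t_0],H)$, and $\Dom L\subset\Dom Z$. Its fibre at $t$ is
contained in $L_t$, and the adjoint of this fibre is contained in $L_t^*$. So the
fibre equals $L_t$.

The estimate \eqref{eq:estimate} holds for $L$: pointwise for $t>0$, and by
continuity at $t=0$. Let $w=(1+L^*L)^{-1/2}$ and $G=Lw$. Since $w^2=1-G^*G$, we
obtain
\[
(1+c)\,G^*G\geq c-(Zw)^*\kappa(Zw).
\]
The last term is compact on $C([0,t_0],H)$, so $G$ is left invertible modulo
compact operators. The estimate for $L^*$ shows the same for $G^*$. Therefore $L$
is Fredholm, and $\Index L_t=\Index L_0$ for $0<t\leq t_0$.

\emph{Step 4: removing $\varphi F\varphi$.}
Fix $t\in(0,t_0]$ and give $\W$ the graph inner product of $L_t$. As operators
$\W\to H$ we have
\[
\varphi=\varphi R_\mu\pS+i\mu\,\big[\varphi R_\mu(\D+i)^{-1}\big](\D+i).
\]
The first term tends to zero in norm as $\mu\to\infty$. The second is compact,
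because $\varphi R_\mu\in\A$. Hence $\varphi F\varphi\colon\W\to H$ is compact,
and $L_t-\varphi F\varphi=t(\D+V-it^{-1}\pS)$ is Fredholm with the same index as
$L_t$.
\end{proof}

The unitary \eqref{eq:u} has an explicit logarithm. Taking $\arg$ with values in
$[0,\pi]$ on the closed upper half-plane minus the origin, we have
\begin{equation}\label{eq:log}
u=e^{-2\pi ih},\qquad h(x)=1-\tfrac1\pi\arg\big(\pS(x)+i\varphi(x)^2\big).
\end{equation}
Note that $h(x)=P_+(\pS(x))$ whenever $\varphi(x)=0$.

\section{Proof of the main theorem}\label{sec:proof}

We begin with a model on the cylinder $\R\times N$, where we consider
$\D_{\R\times N}=-i\Gamma_N\partial_r+\D_N$. Suppose that $A$ is unital, and let
$p\colon N\to M_n(A)$ be a smooth projection. On $E=A^n$ we define
\[
\pS_p(r,y)=b(r)p(y)-\big(1-p(y)\big),\qquad b(r)=\tanh(r+\varepsilon).
\]
This potential satisfies (A) and (B), since it is smooth and bounded with bounded
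derivative, and uniformly invertible away from $r=-\varepsilon$. Let
$V_p=(2p-1)[\D_N,p]$, a bounded operator.

\begin{lem}\label{lem:cylinder}
For $\lambda\geq1$ we have
$\Index(\D_{\R\times N}+V_p-i\lambda\pS_p)=[p]\otimes_{C(N)}[\D_N]$.
\end{lem}
\begin{proof}
The operator $\D_{\R\times N}+V_p=p\D_{\R\times N}p+(1-p)\D_{\R\times N}(1-p)$ is
self-adjoint and commutes with $p$. On the range of $1-p$ we add $i\lambda$ to
it, and the result is invertible. On the range of $p$, which is
$L^2(\R)\otimes(Y^+\oplus Y^-)$ in the notation of \eqref{eq:pairing}, we obtain
\[
L=\begin{pmatrix}-ia&\D_p^-\\ \D_p^+&-ia^*\end{pmatrix},\qquad
a=\partial_r+\lambda b .
\]
The kernel of $a$ is spanned by $e(r)=\cosh(r+\varepsilon)^{-\lambda}$. Since
\[
aa^*=-\partial_r^2+\lambda(1-b^2)+\lambda^2b^2\geq1,
\]
we also have $a^*a\geq1$ on $e^\perp$. We compute on the core for $L$ and $L^*$
spanned by Schwartz functions tensored with $\Dom\D_p$. The mixed terms cancel,
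leaving
\begin{align*}
\lla L\psi\rra&=\lla a\psi^+\rra+\lla a^*\psi^-\rra+\lla\D_p\psi\rra,\\
\lla L^*\psi\rra&=\lla a^*\psi^+\rra+\lla a\psi^-\rra+\lla\D_p\psi\rra .
\end{align*}
Now $L$ intertwines the projections onto $e\otimes Y^+$ and $e\otimes Y^-$, and
acts between these submodules as $\D_p^+$. Between their orthogonal complements,
both $L$ and $L^*$ are bounded below, so this summand of $L$ is invertible. Thus
$\Index L=\Index\D_p^+$, and \eqref{eq:pairing} applies.
\end{proof}

We return to $M$. By a \emph{pair} on $E$ we mean a projection $Q\in\mL_A(E)$
together with a norm-continuous projection-valued map
$P\colon N\to Q+\mK_A(E)$. An \emph{extension} of $(P,Q)$ is a norm-continuous
self-adjoint map $h\colon K\to Q+\mK_A(E)$ with $h|_N=P$. One example is
$Q+\rho(r)(P-Q)$, where $\rho$ is a cut-off function on the collar with
$\rho(0)=1$. An extension $h$ defines a unitary $u_h\in1+\A$, equal to
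$e^{-2\pi ih}$ on $K$ and to $1$ elsewhere.

\begin{prop}\label{prop:boundary}
For every extension $h$ of a pair $(P,Q)$, we have
\[
\Index\Theta(u_h)=\relind(P,Q)\otimes_{C(N)}[\D_N].
\]
\end{prop}
\begin{proof}
The extensions of $(P,Q)$ form a convex set, so the left-hand side does not
depend on $h$. Let $\delta(P,Q)$ be the difference of the two sides. It is
additive under direct sums, and invariant under norm-continuous homotopies of
pairs (use the extensions given by $\rho$). It vanishes when $P=Q$, where we can
take $h=Q$. This also covers the case of empty $N$.

\emph{Reduction to $(p,0)$.}
Both sides are natural in $A$, and $K_0(A)$ injects into $K_0$ of the
unitisation, so we may assume that $A$ is unital. Add the pairs $(1,1)$ and
$(0,0)$ on the standard module $\ell^2(A)$. Then neither $Q$ nor $1-Q$ is
compact, and $E\simeq\ell^2(A)$ by Kasparov's stabilisation theorem
\cite[Theorem 6.2]{Lan95}. Consider the unital $C^*$-algebra
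\[
\B=C(N,\mK_A(E))+\C Q+\C(1-Q),
\]
and the $*$-homomorphism $s\colon\B\to\C Q+\C(1-Q)$ which discards the first
summand. Every projection $q\in M_m(\B)$ gives a pair $(q,s(q))$ on $E^m$. By the
properties above, $[q]\mapsto\delta(q,s(q))$ is a homomorphism
$K_0(\B)\to K_0(A)$. It sends $[P]$ to $\delta(P,Q)$, and it annihilates $[Q]$
and $[1-Q]$. By split exactness, $K_0(\B)$ is generated by these last two classes
together with $K_0(C(N,\mK_A(E)))\simeq K_0(C(N,A))$. It therefore suffices to
prove that $\delta(p,0)=0$ for a smooth projection $p\colon N\to M_n(A)$ on
$E=A^n$.

\emph{The pair $(p,0)$.}
Choose a real $\varphi\in C_c^\infty(-2\varepsilon,0)$ with
$\varphi(-\varepsilon)\neq0$. Let $u_p=e^{-2\pi ih_p}$ be given by \eqref{eq:log}
for the potential $\pS_p$ on the cylinder. Then $h_p=0$ near $r=-2\varepsilon$
and $h_p=p$ near $r=0$. Restricting $h_p$ to $(-2\varepsilon,0]\times N$ and
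continuing it by zero over $K$, we get an extension $h$ of $(p,0)$. The functions
$u_h-1$ on $M$ and $u_p-1$ on $\R\times N$ are supported in the collar and agree
there. Lemma~\ref{lem:Toeplitz}, Theorem~\ref{thm:Toeplitz} and
Lemma~\ref{lem:cylinder} now give, for large $\lambda$,
\[
\Index\Theta(u_h)=\Index\Theta(u_p)
=\Index(\D_{\R\times N}+V_p-i\lambda\pS_p)=[p]\otimes_{C(N)}[\D_N].
\]
Since $\relind(p,0)=[p]$, this says that $\delta(p,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varphi$ as in Section~\ref{sec:DS}, with support in the interior of $K$,
and let $u$ and $h$ be given by \eqref{eq:log}. Then $h|_N=P_+(\pS_N)$, and $u=1$
outside $K$. Put $Q=P_+(\pT)$. We claim that $h-Q\in C(K,\mK_A(E))$.

Pick a real $f\in C(\R)$ with limits $0$ at $-\infty$ and $1$ at $+\infty$, such
that $f(\pT)=Q$. By (A) and (C2), Proposition~\ref{prop:compact} applies to $\pS$
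and $\pT$ on the module $C(K,E)$. It gives $f(\pS)-Q\in C(K,\mK_A(E))$. Next,
$h(x)-f(\pS(x))=g(x,\pS(x))$, where
\[
g(x,s)=1-\tfrac1\pi\arg\big(s+i\varphi(x)^2\big)-f(s).
\]
Since $Z(x)^{-1}$ is uniformly bounded, there is $c>0$ such that the closed set
$\{|s+i\varphi(x)^2|\geq c\}\subset K\times\R$ contains all $(x,s)$ with
$s\in\spec\pS(x)$. On this set $g$ is continuous and vanishes at infinity. It is
therefore a uniform limit of sums of products $g_1(x)g_2(s)$ with $g_1\in C(K)$
and $g_2\in C_0(\R)$. As $\pS$ has compact resolvent on $C(K,E)$, we conclude that
$h-f(\pS)\in C(K,\mK_A(E))$. This proves the claim.

Thus $P_+(\pS_N)-Q$ is compact, $h|_K$ is an extension of the pair
$(P_+(\pS_N),Q)$, and $u=u_h$. For large $\lambda$, Theorem~\ref{thm:Toeplitz}
(with $V=0$) and Proposition~\ref{prop:boundary} show that $\D-i\lambda\pS$ is
Fredholm, with
\[
\Index(\D-i\lambda\pS)=\Index\Theta(u)
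=\relind\big(P_+(\pS_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N].
\]
Finally, $\lambda\mapsto\D-i\lambda\pS$ is norm-continuous in $\mL_A(\W,H)$, so
the index is constant on any interval $[\lambda_0,\infty)$ on which these
operators are Fredholm.
\end{proof}

\appendix
\section{Appendix: Relatively compact perturbations}

The statement below is the compact-resolvent case of
\cite[Proposition A.9]{vdD25}, which extends \cite[Proposition 3.4]{Les05} to
Hilbert modules. We replace the interpolation argument of those papers by
Taylor's formula. The resulting estimate is a version of the matrix inequality
$4\|aXb\|\leq\|a^2X+2aXb+Xb^2\|$ for $a,b\geq0$ (see \cite{Zha98}).

\begin{prop}\label{prop:compact}
Let $S$ and $T$ be regular self-adjoint operators on a Hilbert module, with equal
domains and compact resolvents. Put $B=S-T$, and suppose that $B(T+i)^{-1}$ is
compact. If $f\in C(\R)$ has limits $0$ at $-\infty$ and $1$ at $+\infty$, then
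$f(S)-f(T)$ is compact.
\end{prop}
\begin{proof}
The hypotheses are symmetric in $S$ and $T$, because $(T+i)(S+i)^{-1}$ is
adjointable. For $n\geq1$, let $f_n\colon\R\to[0,1]$ be continuous, equal to $0$
on $(-\infty,n]$ and to $1$ on $[n+1,\infty)$. Put $g_n(s)=f_n(-s)$. As the
resolvents are compact,
\[
f(S)-f(T)=f(S)\big(1-f(T)\big)-\big(1-f(S)\big)f(T)
\equiv f_n(S)g_n(T)-\big(f_n(T)g_n(S)\big)^*
\]
for every $n$. By symmetry, it is enough to show that $\|f_n(S)g_n(T)\|\to0$.

Let $w_n(s)=s/\max(s^2,n^2)$. The operators $(T+i)w_n(T)$ are uniformly bounded
and tend to zero strongly, as do their adjoints. Multiplying by a compact
operator turns this into norm convergence, as one checks on rank-one operators.
Hence $\|Bw_n(T)\|\to0$, and likewise $\|Bw_n(S)\|\to0$. So
\[
k_n=Bw_n(T)-\big(Bw_n(S)\big)^*
\]
tends to zero in norm.

For $\xi\in\Dom S^2$, $\eta\in\Dom T^2$ and $t\geq0$, we set
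\[
\xi_t=e^{-t|S|}f_n(S)\xi,\qquad\eta_t=e^{-t|T|}g_n(T)\eta,\qquad
m(t)=\la\xi_t|\eta_t\ra .
\]
Then $\xi_t'=-S\xi_t$ and $\eta_t'=T\eta_t$. Also $\xi_t=w_n(S)S\xi_t$ and
$\eta_t=w_n(T)T\eta_t$. Therefore
\begin{align*}
m''(t)&=\la S\xi_t|S\eta_t\ra-2\la S\xi_t|T\eta_t\ra+\la T\xi_t|T\eta_t\ra\\
&=\la S\xi_t|B\eta_t\ra-\la B\xi_t|T\eta_t\ra=\la S\xi_t|k_nT\eta_t\ra .
\end{align*}
The function $m$ and its first two derivatives decay exponentially, so
$m(0)=\int_0^\infty t\,m''(t)\,dt$. Since
$\int_0^\infty ts^2e^{-2t|s|}dt=\frac14$ for $s\neq0$, we have
\[
\int_0^\infty t\lla S\xi_t\rra\,dt\leq\tfrac14\lla\xi\rra,\qquad
\int_0^\infty t\lla T\eta_t\rra\,dt\leq\tfrac14\lla\eta\rra .
\]
The Cauchy--Schwarz inequality for the inner product
$\int_0^\infty t\la\cdot|\cdot\ra\,dt$ now yields
\[
\big\|\la\xi|f_n(S)g_n(T)\eta\ra\big\|=\|m(0)\|
\leq\tfrac14\|k_n\|\,\|\xi\|\,\|\eta\| .
\]
By density, $\|f_n(S)g_n(T)\|\leq\frac14\|k_n\|\to0$.
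\end{proof}

\end{document}
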